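\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Chaos behind the minimal wave]{Chaos behind the minimal invasion wave in a diffusive Lotka--Volterra system with two preys and one predator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invasion of a strong prey into a habitat shared by a weak prey and their common predator. We prove that the three species may persist behind the front in a chaotic way, although all of them diffuse at the same rate. In an explicit family of Lotka--Volterra systems, the weak prey collapses and recovers infinitely often in the tail of the wave of minimal speed, and every sequence of short and long intervals between collapses is obtained by adjusting one competition coefficient. This wave is the one selected by compactly supported introductions of the alien prey. We also prove that the kinetic system has positive topological entropy on an open set of parameters, as suggested by the simulations of Vance and Gilpin. No computer assistance is used.
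\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the reaction-diffusion system
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+r_1u(1-u-kv-b_1w),& x\in\R,\ t>0,\\
v_t=v_{xx}+r_2v(1-hu-v-b_2w),& x\in\R,\ t>0,\\
w_t=w_{xx}+r_3w(-1+a_1u+a_2v-w),& x\in\R,\ t>0,
\end{cases}
\end{equation}
for two competing preys $u,v$ and a predator $w$. All coefficients are positive, and
\begin{equation}\label{cond}
a_1>1,\quad a_2>1,\quad h<1<k .
\end{equation}
Thus either prey can sustain the predator, and $v$ excludes $u$ when the predator is absent.

Suppose that $u$ and $w$ are aboriginal and that $v$ is introduced. What does the invasion leave behind? For $a_1=a_2$, Chen, Giletti and Guo \cite{CGG} constructed invasion waves, and gave conditions under which either $v$ replaces $u$ or the three species settle at an equilibrium. We show that a very different outcome is possible when the conversion rates differ:
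\begin{enumerate}
\item the three species persist, but they approach neither an equilibrium nor a periodic wave train;
\item the weak prey collapses again and again, with a rhythm that can be prescribed arbitrarily by tuning $h$;
\item this happens for the wave of minimal speed, which describes the front of the solutions of the Cauchy problem.
\end{enumerate}

\subsection{The ODE system}

The kinetic part of \eqref{main} has the semi-co-existence states $E^*=(u^*,0,w^*)$ and $E_*=(0,v_*,w_*)$, where
\[
u^*=\frac{1+b_1}{1+a_1b_1},\quad w^*=\frac{a_1-1}{1+a_1b_1},\quad
v_*=\frac{1+b_2}{1+a_2b_2},\quad w_*=\frac{a_2-1}{1+a_2b_2}.
\]
The missing prey can invade them when, respectively,
\[
\beta^*:=1-hu^*-b_2w^*>0,\qquad \beta_*:=1-kv_*-b_1w_*>0 .
\]
Both inequalities will hold in our examples.

Chaos in the Lotka--Volterra equations with two preys and one predator was found numerically by Vance \cite{V} and Gilpin \cite{G}. Arneodo, Coullet and Tresser \cite{ACT} related the chaos of three species systems to Shilnikov orbits, also numerically. Analytic results are available for Lotka--Volterra systems with many species \cite{KV} or with periodic forcing \cite{PZ}, for singular limits of food chains with saturating responses \cite{DH}, and for a discontinuous model of prey switching \cite{CNG}. We are not aware of a proof for the autonomous Lotka--Volterra model with two preys and one predator.

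\subsection{Traveling waves and their tails}

A \emph{traveling wave} with speed $s\ge0$ is a bounded positive solution of \eqref{main} of the form $\phi(z)=(\phi_1,\phi_2,\phi_3)(z)$, $z=x+st$, with $\phi(-\infty)=E^*$. Nothing is required of the \emph{tail} $z\to+\infty$. The linear invasion speed is
\[
s^*:=2\sqrt{r_2\beta^*}.
\]

The tail is usually identified by contracting rectangles or by a Lyapunov function, and it is then a constant state; see \cite{CGG}, and \cite{DGM,DGGS} for the Cauchy problem. Periodic tails go back to Dunbar \cite{D}. Sherratt, Lewis and Fowler \cite{SLF} observed chaos in simulations of predator invasions, where it comes from the instability of a periodic wave train. In our case the wave profile itself is chaotic. One expects very fast waves to follow the kinetic system, whatever its dynamics. The difficulty is to reach the minimal speed, and to control where the front enters the chaotic region.

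Our proof has three ingredients. The first is a convex invariant region on which the system behaves like the scalar Fisher--KPP equation. It gives the existence of waves, their continuous dependence on $h$, and the convergence of the Cauchy problem. We use here Bramson's theorem \cite{B} and the reduction of the leading edge to a Dirichlet heat equation, an idea taken from \cite{HNRR}. For related pointwise bounds see \cite{J}, and for other convergence results without a comparison principle see \cite{AS,GS}.

The second ingredient is a limit in which the tail obeys a linear system with a unilateral constraint. We show that this system has a sliding Shilnikov loop in the sense of \cite{NT}, and that the invasion orbit can be placed on the loop. Singular Shilnikov loops were used in ecology in \cite{DH,CNG}. The third ingredient is a covering argument, as in the theory of topological horseshoes \cite{KY,PZ}. We apply it to the parameter $h$ rather than to initial data.

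Section 2 states the results. The waves are constructed in Section 3, and their tails are studied in Section 4. Section 5 excludes slower waves. The computations concerning the invariant region are postponed to Section 6.

\section{Main results}

Given $0<\alpha<1$, $0<\eta\le3$, $0<\delta<1/2$, $R>0$ and a small $\e>0$, we take
\begin{equation}\label{par}
\begin{gathered}
r_1=\frac R\delta,\quad r_2=\frac\alpha\e,\quad r_3=\frac{\e^2}{\alpha},\quad
h=\frac{\e\eta}{\alpha},\quad k=\frac{1-\delta}{\e},\\
b_1=\e^2,\quad b_2=\e,\quad a_1=2,\quad a_2=\e^{-2}.
\end{gathered}
\end{equation}
For small $\e$, condition \eqref{cond} holds, $\beta^*=1-O(\e)$ and $\beta_*=\delta-\e(1-\e)$. The parameter $\eta$ acts on $h$ only.

We begin with the front.

\begin{theorem}\label{th:front}
Fix $\alpha,\delta,R$. If $\e$ is small enough, the following hold for all $\eta\in(0,3]$.
\begin{enumerate}
\item A traveling wave with speed $s$ exists if and only if $s\ge s^*$. We denote by $\phi^s$ the wave singled out in Proposition~\ref{pr:liou}.
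\item Let $(u,v,w)$ solve \eqref{main} with initial data $(u^*,v_0,w^*)$, where $v_0\not\equiv0$ is continuous and compactly supported, and $0\le v_0\le1$. Then there is $m(t)=s^*t-\frac3{s^*}\ln t+O(1)$ such that, for every $z_0\in\R$,
\[
\lim_{t\to\infty}\ \sup_{z\le z_0}\big|(u,v,w)(z-m(t),t)-\phi^{s^*}(z)\big|=0 .
\]
The symmetric statement holds for the front moving to the right.
\end{enumerate}
\end{theorem}

Our principal result describes the tail of these waves.

\begin{theorem}\label{th:chaos}
There exist $\alpha,\delta,R$, a compact interval $H\subset(0,3)$ and constants $\vartheta>0$, $L>0$, $P\ge2\pi$ such that the following holds for all small $\e$. For every $\kappa\ge1$ and every sequence $(\sigma_n)_{n\ge1}$ in $\{0,1\}$, there is $\eta\in H$ for which the wave $\phi=\phi^s$ with speed $s=\kappa s^*$ has these properties:
\begin{enumerate}
\item $\liminf_{z\to\infty}\phi_i(z)>0$ for $i=1,2,3$;
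\item on some half-line, the points where $\phi_1=\vartheta$ and $\phi_1'\le0$ form a sequence $z_1<z_2<\cdots$, with $\phi_1'(z_n)<0$ and
\begin{equation}\label{gaps}
\Big|\frac{z_{n+1}-z_n}{s}-L-\sigma_nP\Big|<1\quad\text{for all } n\ge1 .
\end{equation}
\end{enumerate}
\end{theorem}

The quotient in \eqref{gaps} is the time between two collapses of the weak prey at a fixed location. The case $\kappa=1$ is that of the minimal speed.

\begin{corollary}\label{cor}
The wave in Theorem~\ref{th:chaos} has no limit as $z\to\infty$. It is not asymptotically periodic unless $(\sigma_n)$ is eventually periodic. If $(\sigma_n)$ contains every finite word, then the flow of the profile equation on the $\omega$-limit set of $(\phi,\phi')$ has positive topological entropy.
\end{corollary}

By Theorem~\ref{th:front}, this pattern is produced by every compactly supported introduction of $v$ as in (2): any given number of the prescribed collapses is seen at all sufficiently distant points. The same construction applies to the ODE system.

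\begin{theorem}\label{th:ode}
There is a nonempty open set of coefficients $(r_1,r_2,r_3,h,k,b_1,b_2,a_1,a_2)$ satisfying \eqref{cond} for which the kinetic part of \eqref{main} has a compact invariant set in $(0,\infty)^3$ with positive topological entropy.
\end{theorem}

\begin{remark}
Each finite word is realized on an open set of values of $\eta$, because $\phi^s$ depends continuously on $\eta$. We do not claim that the values giving a chaotic tail have positive measure, nor that the set in Theorem~\ref{th:ode} is an attractor. The convergence in Theorem~\ref{th:front} holds only up to bounded distances behind the front.
\end{remark}

\begin{remark}
Our mechanism uses $hk>1$ together with a co-existence state at which the interaction matrix has positive determinant. If $a_1=a_2=a$, the product of this determinant with the predator density equals $(a-1)(1-hk)-a(1-h)(k-1)$, so the two requirements are incompatible. This is why we depart from the equal conversion rates of \cite{CGG}.
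\end{remark}

\section{Existence and selection of traveling waves}

In this section $\alpha,\delta,R$ are fixed and $\e$ is small.

\subsection{An invariant region}

Put
\[
V=\frac v\e,\qquad W=\e w,\qquad \Omega=\alpha+\frac\alpha\e(W-1).
\]
Then $X=(u,V,\Omega)$ solves
\begin{equation}\label{sys}
X_t=X_{xx}+F_\e(X),\qquad F_\e=(ug_1,\ Vg_2,\ Wg_3),
\end{equation}
where $W=1+\e(\Omega/\alpha-1)$ and
\begin{align*}
g_1&=r_1\big[1-u-(1-\delta)V-\e W\big],\\
g_2&=-\Omega-\alpha(V-1)-\eta u,\\
g_3&=V-W+\e(2u-1).
\end{align*}
Let $X^*=(u^*,0,\Omega^*)$ and $W^*$ correspond to $E^*$, and set
\[
\rho:=r_2\beta^*=\alpha/\e+O(1),\qquad S:=\alpha+2/\alpha .
\]

\begin{lemma}\label{le:region}
There is a compact convex set $\cR$, independent of $\eta\in(0,3]$, which is positively invariant for \eqref{sys} and contains $(u^*,V,\Omega^*)$ for $0\le V\le1/\e$. On $\cR$ we have
\begin{gather}
0\le u\le1,\quad W^*\le W\le2,\quad \alpha V+\Omega\le S,\quad c(W-W^*)\le V,\quad g_3\le V,\label{b1}\\
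|X-X^*|\le C_\e V,\qquad \rho-C_\e V\le g_2\le\rho-\alpha V/2,\label{b2}
\end{gather}
where $c>0$ does not depend on $\e$, and neither $c$ nor $C_\e$ depends on $\eta$.
\end{lemma}

\begin{lemma}\label{le:comp}
Let $D=(D_u,D_V,D_\Omega)$ be the difference of two solutions of \eqref{sys} with values in $\cR$, and let
\[
N=\max\{4|D_u|/\alpha,\ |D_V|,\ 4|D_\Omega|/\alpha\}.
\]
Let $\psi\ge0$ satisfy $N\le\psi$ at time $t_0$. Then $N\le\psi$ for $t\ge t_0$ in each of the following cases:
\begin{enumerate}
\item $\psi_t-\psi_{xx}\ge\rho\psi$;
\item $\psi_t-\psi_{xx}\ge\rho\psi/2$, and $|D_V|\le\psi$ for $t\ge t_0$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:ver}. Consider the solution with initial data $(u^*,v_0,w^*)$, $0\le v_0\le1$, and let $U$ solve
\begin{equation}\label{kpp}
U_t=U_{xx}+\rho U(1-U),\qquad U(\cdot,0)=v_0 .
\end{equation}
Choose constants independent of $\eta$ such that $0<c_-\le\min\{1/\e,\rho/C_\e\}$ and $c_+\ge\max\{1/\e,2\rho/\alpha\}$. By \eqref{b2}, the functions $c_-U$ and $c_+U$ are a sub and a supersolution of the equation for $V$. Hence
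\begin{equation}\label{sand}
c_-U\le V\le c_+U .
\end{equation}

\subsection{Entire solutions}

For $s\ge s^*=2\sqrt\rho$, let $\Phi_s$ be the increasing wave profile of \eqref{kpp} with $\Phi_s(0)=1/2$. Let $\lambda$ be the smaller root of $\Lambda(\mu):=\mu^2-s\mu+\rho$. As $z\to-\infty$, $\Phi_s$ is equivalent to a positive multiple of $e^{\lambda z}$ if $s>s^*$, and of $|z|e^{\lambda z}$ if $s=s^*$. We call an entire solution of \eqref{sys} \emph{$s$-admissible} if it takes values in $\cR$ and
\[
c_-\Phi_s(x+st)\le V(x,t)\le c_+\Phi_s(x+st).
\]

\begin{proposition}\label{pr:liou}
For each $s\ge s^*$ there exist $s$-admissible solutions. All of them are bounded translates of a single traveling wave, which we denote by $\phi^s$ in the original variables.
\end{proposition}

\begin{proof}
For the existence, take $v_0=\Phi_s$ in \eqref{sand} and pass to the limit along a subsequence of $X(x-sn,t+n)$. From now on we use the variables $(z,t)$, with $z=x+st$.

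\emph{Step 1: the leading edge.} For an admissible solution, $Q=e^{-\lambda z}V$ satisfies
\[
Q_t-Q_{zz}+bQ_z=f,\qquad b=s-2\lambda,\qquad |f|\le Ce^{-\lambda z}V^2\le Ce^{-\lambda|z|/2}.
\]

Let $s>s^*$, so that $b>0$ and $Q$ is bounded. Fix $0<\mu_0<\min\{b,\lambda/2\}$ and write Duhamel's formula from a time $t_0\to-\infty$. The integral term is $O(e^{\mu_0z})$, since the homogeneous equation damps $e^{\mu_0z}$ at the rate $\mu_0(b-\mu_0)$. The other term is bounded and its gradient tends to zero, so its limit is a constant. Therefore
\[
V=Ae^{\lambda z}+O(e^{\mu z}),\qquad \mu:=\lambda+\mu_0,\quad\Lambda(\mu)<0 .
\]

Let $s=s^*$, so that $b=0$ and $Q\le C(1+|z|)$. The barriers $\pm C(2-e^{\lambda z/2})$ give a bounded entire solution $Q_1$ of the same equation in $\{z<0\}$, with $Q_1=Q$ at $z=0$. The odd extension of $Q-Q_1$ is an entire solution of the heat equation which is $O(1+|z|)$ uniformly in $t$. By interior estimates it is linear in $z$ and independent of $t$. Therefore
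\[
V=A|z|e^{\lambda z}+O(e^{\mu z})\quad\text{for } z\le0,\qquad \mu:=\lambda .
\]

In both cases the error is uniform in $t$, and the bounds on $V$ confine $A$ to a compact subset of $(0,\infty)$.

\emph{Step 2: uniqueness.} Take two admissible solutions, and translate one of them in $z$ so that they have the same $A$. Then $|D_V|\le Ce^{\mu z}$ everywhere. Choose $\lambda'\in(0,\lambda)$ with $\Lambda(\lambda')<\rho/2$. By \eqref{b2}, $N\le Ce^{\lambda'z}$. We apply Lemma~\ref{le:comp}(2) with
\[
\psi=Ce^{\mu z}+Ce^{\lambda'z+(\Lambda(\lambda')-\rho/2)(t-t_0)}
\]
and let $t_0\to-\infty$. This gives $N\le Ce^{\mu z}$.

If $s>s^*$, Lemma~\ref{le:comp}(1) now yields $N\le Ce^{\mu z+\Lambda(\mu)(t-t_0)}$ for all $t_0<t$, whence $N\equiv0$. If $s=s^*$, let $M=\sup e^{-\lambda z}N<\infty$. By Lemma~\ref{le:comp}(1), $e^{-\lambda z}N$ lies below the solution of the heat equation which equals $\min\{M,Ce^{-\lambda z}\}$ at time $t_0$. This solution tends to $M/2$ as $t_0\to-\infty$. Thus $M\le M/2$, and again $N\equiv0$.

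\emph{Step 3.} A translation in $t$ preserves admissibility and the constant $A$. By Step 2, every admissible solution is independent of $t$. Its profile tends to $X^*$ as $z\to-\infty$ by \eqref{b2}. The three densities are positive: this is clear for $v$ and $w$, and follows from the strong maximum principle for $u$.
\end{proof}

\subsection{The Cauchy problem}

We prove Theorem~\ref{th:front}(2). By Bramson's theorem \cite{B}, there is a constant $c_0$ such that, with $m_0(t)=s^*t-\frac3{s^*}\ln t+c_0$,
\[
U(z-m_0(t),t)\to\Phi_{s^*}(z)\quad\text{as }t\to\infty,
\]
uniformly on each half-line $z\le z_0$. Let $t_n\to\infty$. By parabolic estimates and \eqref{sand}, a subsequence of $X(x-m_0(t_n),t+t_n)$ converges locally, with its first derivatives, to an $s^*$-admissible solution. By Proposition~\ref{pr:liou}, the limit is a bounded translate of the wave. Moreover $|X-X^*|\le C_\e c_+U$, which controls the region $z\to-\infty$. The conclusion follows by taking for $m(t)-m_0(t)$ the translation which best fits the solution at time $t$. \qed

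\section{Asymptotic behavior of the tail}

We now write a wave as a function $X(t)$ of $t=z/s$. It satisfies
\begin{equation}\label{tw}
\theta X''-X'+F_\e(X)=0,\qquad \theta=\frac1{s^2}\le\frac1{4\rho}=O(\e).
\end{equation}
We shall take three successive limits. As $\e\to0$, \eqref{tw} formally becomes $X'=F_0(X)$, that is,
\begin{equation}\label{lim}
\begin{cases}
u'=(R/\delta)\,u\,[1-u-(1-\delta)V],\\
V'=V[-\Omega-\alpha(V-1)-\eta u],\\
\Omega'=V-1 .
\end{cases}
\end{equation}
Define $Z=(p,\xi,\omega)$ by
\begin{equation}\label{log}
u=\delta e^{Rp},\qquad V=e^{\delta\xi},\qquad \Omega=\delta\omega .
\end{equation}
Since $(V-1)/\delta=\xi+O(\delta)$, as $\delta\to0$ the vector field \eqref{lim} converges in $C^1_{\rm loc}$ to
\begin{equation}\label{soft}
p'=1-\xi-e^{Rp},\qquad \xi'=-\omega-\alpha\xi-\eta e^{Rp},\qquad \omega'=\xi .
\end{equation}
Finally, as $R\to\infty$, the exponential acts as a wall at $p=0$:
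\begin{equation}\label{hard}
\begin{gathered}
p'=1-\xi-y,\qquad \xi'=-\omega-\alpha\xi-\eta y,\qquad \omega'=\xi,\\
p\le0,\qquad y\ge0,\qquad py=0 .
\end{gathered}
\end{equation}

\subsection{Preliminaries: the piecewise linear system}

The solutions of \eqref{hard} that we use are continuous and consist of two kinds of arcs. On a \emph{free arc}, $y=0$ and the equations are affine and independent of $\eta$. On a \emph{sliding arc}, $p=0$ and $y=1-\xi\ge0$, so that $Y=(\xi,\omega+\eta)$ solves
\begin{equation}\label{slide}
Y'=MY,\qquad M=\begin{pmatrix}\gamma&-1\\1&0\end{pmatrix},\qquad\gamma:=\eta-\alpha .
\end{equation}
For $0<\gamma<2$, the point $O=(0,0,-\eta)$ is an unstable focus of the sliding flow. Sliding ends when $\xi$ reaches $1$.

For $0<a<2$, put $\varphi_a=\arccos(a/2)$ and $\nu_a=\sin\varphi_a$. The solution of $g''-ag'+g=0$ with $g(0)=1$, $g'(0)=0$ is given by
\[
g_a(t)=\nu_a^{-1}e^{at/2}\sin(\varphi_a-\nu_at),\qquad g_a'(t)=-\nu_a^{-1}e^{at/2}\sin\nu_at .
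\]
The free solution which is at $O$ at time $0$ is, at time $-t$,
\begin{equation}\label{back}
p=t\,(\eta G(t)-1),\quad \xi=\eta g_\alpha'(t),\quad \omega=-\eta g_\alpha(t),\qquad G(t):=\frac{g_\alpha(t)-1}{t}.
\end{equation}

\begin{lemma}\label{le:loop}
There exist $\alpha\in(0,3/5)$, $\eta_0\in(\alpha,\alpha+2)$ and $T>0$ such that, for $\eta=\eta_0$ and $x_0=\eta_0+T$:
\begin{enumerate}
\item the free arc issued from $(0,1,-x_0)$ reaches $O$ at time $T$, and $p<0$ in between; moreover $G'(T)=0>G''(T)$;
\item the backward sliding orbit of $(0,1,-x_0)$ stays in $\{\xi<1\}$ and passes through $(0,0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\alpha\le3/5$ and $P_\alpha=2\pi/\nu_\alpha$. The function $g_\alpha$ decreases on $(0,P_\alpha/2)$, and then increases up to $g_\alpha(P_\alpha)=e^{\alpha P_\alpha/2}$. Hence the set where $G>0$ in $(0,P_\alpha]$ is an interval ending at $P_\alpha$. It lies to the right of the zero $(\pi+\varphi_\alpha)/\nu_\alpha>\pi+1$ of $g_\alpha$. We have $G'(P_\alpha)<0$, and at any critical point in this interval
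\[
tG''=\alpha(g_\alpha-1)/t-g_\alpha<0 .
\]
So $G$ has a unique, nondegenerate maximum point $T>4$ in $(0,P_\alpha)$, which depends continuously on $\alpha$. Set $\eta=1/G(T)$. Then $\eta g_\alpha'(T)=1$ and $\eta g_\alpha(T)=\eta+T$, so \eqref{back} gives (1). It remains to choose $\alpha$ so that (2) holds.

As $\alpha\to0$ we have $G(T)\to0$, so $\gamma\to\infty$. For $\alpha=3/5$, since $P_\alpha>6$,
\[
\eta\le\frac{P_\alpha}{e^{3P_\alpha/10}-1}<\frac6{e^{1.8}-1}<\frac65,
\]
so $\gamma<3/5$. Thus there is an interval $(\alpha_1,\alpha_2]\subset(0,3/5)$ on which $3/5\le\gamma<2$, with $\gamma=3/5$ at $\alpha_2$ and $\gamma\to2$ at $\alpha_1$.

For $\alpha$ in this interval, follow \eqref{slide} backward from $Y=(1,-T)$. Both components decrease until a point $(0,-T_1)$ is reached. Since $|Y|$ is nondecreasing in forward time, $T<T_1\le\sqrt{1+T^2}$. After another half turn, during which $\xi<0$, we arrive at $(0,T_2)$ with
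\[
T_2=T_1e^{-\gamma\pi/(2\nu_\gamma)} .
\]
As $\alpha\to\alpha_1$, we have $T_2\to0$, so $T_2<\eta$. At $\alpha_2$, we have $\gamma\pi/(2\nu_\gamma)=0.3\pi/\sqrt{0.91}<1$, so $T_2>4/e>6/5>\eta$. We fix $\alpha$ such that $T_2=\eta$, and call this value $\eta_0$. The point $Y=(0,\eta_0)$ is $Z=(0,0,0)$.

A further time $t$ backward, $\xi=\eta_0\nu_\gamma^{-1}e^{-\gamma t/2}\sin\nu_\gamma t$. Its maximum over $t\ge0$ is
\[
\eta_0e^{-\gamma\varphi_\gamma/(2\nu_\gamma)}\le(\alpha+\gamma)e^{-\gamma/2}<1,
\]
because $e^{\gamma/2}-\gamma\ge2-2\ln2>3/5>\alpha$. This proves (2).
\end{proof}

We keep this $\alpha$ from now on. The spatial variable does not appear in this section, and $x$ will denote the coordinate of a point $(0,1,-x)$ on the exit line.

\subsection{Covering relations}

On the arc of Lemma~\ref{le:loop}(1) we have $p'(0)=0$, $p''(0)=\alpha-x_0<0$ and $p'(T)=1$. Fix $p_1>0$ so small that the arc meets $\{p=-p_1\}$ exactly twice, transversally, the first time being $t_q$. Let $q(x)$ be the position at time $t_q$ of the free solution issued from $(0,1,-x)$. The map $q$ parametrizes a line. Define the affine function $\chi$ by requiring that $q(\chi(Z))$ be the orthogonal projection of $Z$ on this line.

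Fix a small $t_*\in(0,1/4)$, and then a small closed ball $B$ centered at $q(x_0)$. We choose them so that the free solution through any point of $B$ at time $0$ behaves as follows. On $[-t_*,t_*]$ it has $p<-p_1/2$ and $p'<0$, and $p(-t_*)>-p_1>p(t_*)$. Later it crosses $\{p=-p_1\}$ once more and reaches $\{p=0\}$, both times transversally. If the point is $q(x)$, the preceding arc from $(0,1,-x)$ has $p$ decreasing.

Let $P(\eta)=2\pi/\nu_\gamma$ and $P=P(\eta_0)$. Note that
\[
e^{P(\eta)M}=\Gamma(\eta)\,\mathrm{Id},\qquad \Gamma(\eta):=e^{\gamma P(\eta)/2}>1 .
\]

\begin{lemma}\label{le:cover}
There exist $d,\varrho,L>0$ and compact intervals $J_0,J_1\subset[x_0-d,x_0+d]$ and $H\subset(0,3)$ with the following properties. For $j=0,1$, let
\[
N_j=\{Z:\ \chi(Z)\in J_j,\ |Z-q(\chi(Z))|\le\varrho\}\subset B .
\]
\begin{enumerate}
\item For $(Z,\eta)\in N_j\times H$, system \eqref{hard} has a solution issued from $Z$, made of a free arc, a sliding arc and a free arc, which ends at time $\tau_j(Z,\eta)$ at the point $q(f_j(Z,\eta))\in B$. The functions $\tau_j,f_j$ are continuous, and $|\tau_j-L-jP|<1/2$. Moreover $f_j<x_0-2d$ when $\chi(Z)$ is one endpoint of $J_j$, and $f_j>x_0+2d$ when it is the other.
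\item For $\eta\in H$, there is a solution issued from $(-1,0,0)$ which ends at time $\tau_*(\eta)$ at $q(f_*(\eta))\in B$, after a final free arc from the exit line. The functions $\tau_*,f_*$ are continuous, $f_*<x_0-2d$ at one endpoint of $H$, and $f_*>x_0+2d$ at the other.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two curves of landing points.} Let $\zeta$ be a small parameter. First take $\eta=\eta_0$, and let $\ell_1(\zeta)$ be the value of $Y$ when the free arc from $q(x_0+\zeta)$ reaches $p=0$.

Next take $\eta=\eta_0+\zeta$ and start from $(-1,0,0)$. The solution reaches $(0,0,0)$ at time $1$ and then slides. By Lemma~\ref{le:loop}(2), it exits transversally near $(0,1,-x_0)$, and it follows a free arc. Let $\ell_2(\zeta)$ be the value of $Y$ when it reaches $p=0$ again.

Both curves are analytic and vanish at $\zeta=0$. If $\ell_i(\zeta)=0$, the last free arc is given by \eqref{back}. At its exit point $p=p'=0$, so $\eta G(T')=1$ and $G'(T')=0$ for some $T'$ near $T$. This forces $T'=T$ and $\eta=\eta_0$, and then the exit coordinate is $x_0$. Hence $\zeta=0$. Consequently
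\[
\ell_i(\zeta)=\zeta^{m_i}e_i+O(\zeta^{m_i+1}),\qquad m_i\ge1,\quad e_i\in\R^2\setminus\{0\}.
\]

\emph{Step 2: the sliding spiral.} For $\eta=\eta_0$, the backward orbit of $Y=(1,-T)$ meets the ray through $e_i$ at some point $c_ie_i$. It stays in $\{\xi<1\}$, tends to $0$, and is transversal to $\{\xi=1\}$ at $(1,-T)$. Therefore, for $(Y,\eta)$ near $(c_ie_i,\eta_0)$, the sliding orbit of $Y$ reaches $\xi=1$ at a time $\hat t(Y,\eta)$, with $\omega=-\hat x(Y,\eta)$. It has $\xi<1$ at all earlier times, including the negative ones. The functions $\hat t,\hat x$ are smooth.

Rays are transversal to the flow, so $c\mapsto\hat x(ce_i,\eta_0)$ crosses the value $x_0$ with nonzero slope at $c_i$. Choose compact intervals $I_i$ around $c_i$ on which $\hat t$ varies by less than $1/4$ and $q(\hat x)$ is interior to $B$. Then choose $d>0$ so that, for both $i$, one endpoint of $I_i$ gives $\hat x<x_0-3d$ and the other gives $\hat x>x_0+3d$.

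\emph{Step 3: conclusion.} For $c\in I_i$ and $n\in\mathbb N$, put $\zeta_n(c)=(c\,\Gamma(\eta_0)^{-n})^{1/m_i}$. Along either curve, $\eta-\eta_0$ is then exponentially small in $n$. Hence
\[
\Gamma(\eta)^n\ell_i(\zeta_n(c))\to ce_i\quad\text{as }n\to\infty,\text{ uniformly in } c\in I_i .
\]
The sliding orbit of $\ell_i(\zeta_n(c))$ reaches this rescaled point after the time $nP(\eta)$. By Step 2, it then exits for the first time, with a coordinate that converges uniformly to $\hat x(ce_i,\eta_0)$.

Take $i=1$ and $n_0$ large, and set
\[
J_j=x_0+\zeta_{n_0+j}(I_1),\qquad L=T+n_0P+\hat t(c_1e_1,\eta_0).
\]
Then (1) holds on $q(J_j)\times\{\eta_0\}$. By continuity it holds on $N_j\times H$, provided that $\varrho$ is small and $H$ is close enough to $\eta_0$. Finally take $i=2$ and $H=\eta_0+\zeta_n(I_2)$ with $n$ large. This gives (2).
\end{proof}

\subsection{Approximation lemmas}

\begin{lemma}\label{le:wall}
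Let $Z$ solve \eqref{hard} on $[0,\tau]$ with $0\le y\le\bar y$, and let $Z_R$ solve \eqref{soft}. Then
\[
\sup_{[0,\tau]}|Z_R-Z|\le C\big(|Z_R(0)-Z(0)|+R^{-1/2}\big),
\]
where $C$ depends only on $\tau$ and $\bar y$.
\end{lemma}

\begin{proof}
The variables $\xi-\eta p$ and $\omega$ satisfy the same affine equations in both systems. Let $\Delta$ be the difference of the two solutions in the coordinates $(p,\xi-\eta p,\omega)$. Since $p\le0$ and $py=0$,
\[
\tfrac12(|\Delta|^2)'\le C|\Delta|^2+(p_R-p)(y-e^{Rp_R})\le C|\Delta|^2+p_R(y-e^{Rp_R}).
\]
The last term is at most $R^{-1}\sup_{a\in\R}a(y-e^a)\le C/R$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{le:slow}
Fix $\delta,R$ and $\tau,M_0>0$. Let $X$ be the wave $\phi^s$, written as in \eqref{tw}, and let $\Omega(t_0)\ge-M_0$. As $\e\to0$, the distance in $C^1([t_0,t_0+\tau])$ between $X$ and the solution of \eqref{lim} with the same value at $t_0$ tends to zero. The convergence is uniform in $t_0$, $\eta\in(0,3]$ and $s\ge s^*$.
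\end{lemma}

\begin{proof}
Since $X$ and $X'$ are bounded, \eqref{tw} gives
\begin{equation}\label{int}
X'(t)=\int_0^\infty e^{-a}F_\e(X(t+\theta a))\,da .
\end{equation}
On $\cR$ we have $Wg_3\ge-6$, hence $\Omega'\ge-6$. Together with \eqref{b1}, this shows that
\[
|X(t)|\le C(1+t-t_0)\quad\text{for }t\ge t_0,
\]
with $C$ independent of $\e$. The components of $F_\e$ are quadratic polynomials whose coefficients converge to those of $F_0$. So \eqref{int} first gives $|X'(t)|\le C(1+t-t_0)^2$. Since $\theta\to0$, it then gives $X'-F_0(X)\to0$ uniformly on $[t_0,t_0+\tau]$. We conclude by Gronwall's lemma.
\end{proof}

\subsection{From the front to the loop}

The invading prey first drives the weak prey to a very low density. The next lemma locates the wave at the moment when the weak prey comes back.

\begin{lemma}\label{le:entry}
There exist $C_0$ and $R_0$, depending only on $\alpha$, with the following property. Let $R\ge R_0$ and $0<\delta<1/2$, and let $\e$ be small. For each $\kappa\ge1$, the waves with speed $\kappa s^*$ can be translated so that they depend continuously on $\eta\in(0,3]$ in $C^1_{\rm loc}$ and satisfy
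\[
p(0)=-1,\qquad |\xi(0)|+|\omega(0)|\le C_0e^{-R}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $\Omega$ reaches the value $-4$.} Suppose that $\Omega<-4$ on $\R$. By \eqref{tw},
\[
g_2\le(\ln V)'-\theta(\ln V)'',\qquad \frac\e\alpha g_3\le(\ln W)'-\theta(\ln W)'' .
\]
On $[0,\infty)$, the functions $\ln V$, $\ln W$ and their derivatives are bounded. So the upper time averages of $g_2$ and $g_3$ are nonpositive. But $W\le1$, and therefore
\[
g_2+\alpha g_3=-\Omega-\eta u+\alpha(1-W)+\alpha\e(2u-1)\ge1-\e,
\]
which is a contradiction. Since $\Omega(-\infty)=\Omega^*<-4$, there is a first time $t_a$ at which $\Omega=-4$.

\emph{Step 2: the weak prey has collapsed at time $t_a$.} By \eqref{int}, \eqref{b1} and $\Omega'\ge-6$, we have $\Omega'\le C(S+1-\Omega)$. Hence $X(t_a+\cdot)$ is locally bounded, uniformly in $\e$, also for negative times. Consider any sequence $\e\to0$, with arbitrary $\eta$ and $s$. By Lemma~\ref{le:slow}, a subsequence of $X(t_a+\cdot)$ converges in $C^1_{\rm loc}$ to an entire solution of \eqref{lim}. This limit satisfies $\Omega\le-4=\Omega(0)$ for $t\le0$, and $V\ge c$ by \eqref{b1}. For $t\le0$,
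\[
(\ln V+\alpha\Omega)'=-\Omega-\eta u\ge-\Omega-3\ge1 .
\]
One integration gives $\alpha\Omega(t)\le C-|t|$. A second one gives $\Omega(t)\le C-c't^2$ with $c'>0$. Since $u'\le r_1u[\delta-(1-\delta)\Omega']$ and $u\le1$, we obtain
\[
u(0)\le\exp\big\{r_1\delta|t|-r_1(1-\delta)(\Omega(0)-\Omega(t))\big\}\to0\quad\text{as }t\to-\infty .
\]
So $u\equiv0$ in the limit. Furthermore $V(0)-1=\Omega'(0)\ge0$. Equality would give $\Omega''(0)=4$, contradicting $\Omega\le\Omega(0)$ for $t\le0$. Thus $V(0)>1$.

Returning to the waves, we conclude that $\Omega'(t_a)>0$ for small $\e$, and that $u(t_a+\cdot)\to0$ locally uniformly as $\e\to0$.

\emph{Step 3: the weak prey returns.} Consider the planar system
\[
V'=V[-\Omega-\alpha(V-1)-e(t)],\qquad \Omega'=V-1 .
\]
For $e\equiv0$, the point $(1,0)$ is exponentially stable. It attracts all of $\{V>0\}$, by LaSalle's principle applied to $V-1-\ln V+\Omega^2/2$. Let $K\subset\{V>0\}$ be a compact neighborhood of $(1,0)$ and of the segment $[1,(S+4)/\alpha]\times\{-4\}$. Then there are $C_1,k_1,e_0>0$, depending only on $\alpha$, such that solutions starting in $K$ satisfy
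\begin{equation}\label{iss}
|V-1|+|\Omega|\le C_1(e^{-k_1t}+\bar e)\quad\text{as long as }|e(t)|\le\bar e\le e_0 .
\end{equation}

Put $\hat u=\delta e^{-R}$, and choose $T_0$ with $e^{-k_1T_0}\le\hat u$. Let $t_b\le\infty$ be the first time after $t_a$ at which $u=\hat u$. By Step 2, for small $\e$ we have $t_b>t_a+T_0$ and $(V,\Omega)(t_a)\in K$. We apply Lemma~\ref{le:slow} and \eqref{iss}, with $\bar e=6\hat u$, on the successive intervals $[t_a+nT_0,t_a+(n+2)T_0]$. If $R_0$ is large, an induction on $n$ shows that $(V,\Omega)$ lies in $K$ at the times $t_a+nT_0\le t_b$, and that
\begin{equation}\label{near}
|V-1|+|\Omega|\le8C_1\hat u\quad\text{for } t_a+T_0\le t\le t_b .
\end{equation}
Increasing $R_0$ if necessary, we get $g_1\ge R/2$ on this interval.

If $t_b=\infty$, then \eqref{int} shows that $u$ is eventually increasing, and hence that $u'\ge Ru/2$. This is impossible, so $t_b<\infty$. Lemma~\ref{le:slow} gives $u'(t_b)>0$. We translate the wave so that $t_b=0$. The required estimate is then \eqref{near}, written in the variables \eqref{log}.

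\emph{Step 4: continuity.} Let $\eta_n\to\eta$. Since $\cR$ and $c_\pm$ do not depend on $\eta$, admissible waves for $\eta_n$ converge in $C^1_{\rm loc}$, along a subsequence, to an admissible wave for $\eta$. The limit is unique up to translation by Proposition~\ref{pr:liou}. The waves approach $X^*$ at $-\infty$ uniformly in $n$, and the crossings at $t_a$ and $t_b$ are transversal. So these times converge, and the normalized waves converge as well.
\end{proof}

\subsection{Proofs of the results on chaos}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
The solutions of \eqref{hard} in Lemma~\ref{le:cover} form a compact family with bounded durations and bounded $y$. We call them \emph{model orbits}. Fix a small tolerance $\iota>0$. We choose successively $R$ large (Lemmas~\ref{le:wall} and~\ref{le:entry}), $\delta$ small (continuous dependence for ODEs), and $\e$ small (Lemma~\ref{le:slow}). Then the normalized waves $Z_\eta$, for $\eta\in H$ and any $\kappa\ge1$, have the following properties.
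\begin{itemize}
\item[(A1)] On $[0,\tau_*(\eta)]$, the wave is $\iota$-close to the model orbit issued from $(-1,0,0)$.
\item[(A2)] If $Z_\eta(t_0)\in N_j$, then on $[t_0,t_0+\tau_j]$ the wave is $\iota$-close to the model orbit issued from $Z_\eta(t_0)$.
\item[(A3)] On these intervals, $|p'-(1-\xi)|\le\iota$ whenever $p\le-p_1/2$.
\end{itemize}
We take $\iota\le\varrho$, and so small that $\chi$ varies by at most $d$ over a distance $\iota$.

We construct nested compact intervals $H_n\subset H$ and continuous functions $T_n:H_n\to\R$ such that
\begin{equation}\label{ind}
\begin{gathered}
|Z_\eta(T_n(\eta))-q(\chi_n(\eta))|\le\varrho\quad\text{on }H_n,\qquad \chi_n(H_n)\supset[x_0-d,x_0+d],\\
\text{where }\chi_n(\eta):=\chi\big(Z_\eta(T_n(\eta))\big).
\end{gathered}
\end{equation}
By (A1) and Lemma~\ref{le:cover}(2), we may take $H_1=H$ and $T_1=\tau_*$. Assume \eqref{ind} and let $j=\sigma_n$. Since $\chi_n$ is continuous, there is a subinterval $H_{n+1}\subset H_n$ which $\chi_n$ maps onto $J_j$, sending endpoints to endpoints. On this subinterval $Z_\eta(T_n(\eta))\in N_j$, and we define
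\[
T_{n+1}(\eta)=T_n(\eta)+\tau_j\big(Z_\eta(T_n(\eta)),\eta\big).
\]
By (A2) and Lemma~\ref{le:cover}(1), property \eqref{ind} holds at rank $n+1$.

Pick $\eta\in\bigcap_nH_n$. The wave $Z_\eta$ is bounded on $[0,\infty)$, which proves (1). Moreover
\[
|T_{n+1}-T_n-L-\sigma_nP|<1/2 .
\]
By the choice of $B$, a model orbit issued from $N_j$ meets $\{p=-p_1\}$ only transversally. It does so with $p'<0$ only within a time $t_*$ of its endpoints. If $\iota$ is small, (A1)--(A3) therefore show the following. On each interval $[T_n-t_*,T_n+t_*]$, the component $p$ of the wave has negative derivative and passes through $-p_1$. At every other time $t\ge T_1$ with $p=-p_1$, we have $p'>0$. Since $t_*<1/4$, assertion (2) follows with $\vartheta=\delta e^{-Rp_1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the preceding proof, $p(T_n-t_*)$ stays above $-p_1$ and $p(T_n+t_*)$ stays below it, by margins independent of $n$. In particular the wave has no limit.

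The margins also give $\iota_0>0$ with the following property. If two pieces of the tail are uniformly $\iota_0$-close, then away from their ends their collapse times correspond to each other, with errors at most $2t_*<1/2$. Corresponding gaps then differ by less than $1$. By \eqref{gaps}, different symbols give gaps that differ by at least $P-2>4$. So the two pieces carry the same word. Applying this to the tail and its translate by a period proves the second assertion.

If $(\sigma_n)$ contains every finite word, then each word occurs infinitely often. Passing to the limit, the $\omega$-limit set contains $2^n$ orbit segments of duration $n(L+P+1)+O(1)$ which are separated by a fixed distance. Hence its entropy, in the time $t=z/s$, is at least $\ln2/(L+P+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ode}]
Fix $\eta\in H$ and $R,\delta,\e$ as above, with $\e$ small. On a given compact set of the variables \eqref{log}, $F_\e$ is as close to $F_0$ as we wish. So (A2) and (A3) hold for all solutions of $X'=F_\e(X)$. Keeping the same coordinates, they remain true under small changes of the nine coefficients.

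We repeat the construction of nested intervals, now using the initial data $q(x)$, $|x-x_0|\le d$, in place of the parameter $\eta$, and $T_1=0$. For each sequence $(\sigma_n)$ we obtain a forward orbit with these gaps, contained in a fixed compact subset of $(0,\infty)^3$. By the separation argument above, the closure of the union of these orbits has positive entropy. So does its maximal invariant subset.
\end{proof}

\section{Non-existence of slower waves}

Let $\phi$ be a traveling wave with speed $0\le s<s^*$. Since $\phi(-\infty)=E^*$, the function $\psi=e^{-sz/2}\phi_2$ satisfies
\[
\psi''+\big(\rho-s^2/4+o(1)\big)\psi=0\quad\text{as }z\to-\infty,
\]
with $\rho>s^2/4$. By Sturm's theorem $\psi$ changes sign, which is impossible. Together with Proposition~\ref{pr:liou}, this proves Theorem~\ref{th:front}(1). \qed

\section{Verification of the invariant region}\label{sec:ver}

\subsection{Proof of Lemma~\ref{le:region}}

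Write $\tilde u=u^*-u$, $\tilde W=W-W^*$ and $\tilde\Omega=\Omega-\Omega^*=\alpha\tilde W/\e$. Then
\[
g_1=r_1[\tilde u-(1-\delta)V-\e\tilde W],\quad
g_2=\rho+\eta\tilde u-\alpha V-\tilde\Omega,\quad
g_3=V-\tilde W-2\e\tilde u .
\]
Define, independently of $\e$ and $\eta$,
\[
k_0=3(S+3),\quad \Psi(\Omega)=\tfrac12\big(e^{k_0(\Omega-S)}-e^{-k_0(S+6)}\big),\quad
c=\min\Big\{\frac{\Psi(-5)}3,\frac1{r_1}\Big\}.
\]
Let $\cR$ be the set given by
\begin{gather*}
0\le u\le u^*,\qquad \tilde W\ge0,\qquad \alpha V+\Omega\le S,\\
V\ge\Psi(\Omega),\qquad V\ge c(\tilde u+\tilde W),\qquad \alpha V+\tilde\Omega\ge6\tilde u .
\end{gather*}
It is compact and convex, and $(1/2,1,0)$ satisfies all the inequalities strictly. It contains $(u^*,V,\Omega^*)$ for $0\le V\le1/\e$, because $\Omega^*<-6$ and $\alpha+\e\Omega^*=\e\alpha+\alpha W^*\le\e S$.

The bounds \eqref{b1} and \eqref{b2} follow directly. In particular, the last constraint and $\eta\le3$ give
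\[
g_2\le\rho-(\alpha V+\tilde\Omega)/2 .
\]
We shall also use that, on $\cR$,
\[
\e V\le2,\qquad -2V/c\le Wg_3\le2V,\qquad -ug_1\le r_1(1+\e/c)V .
\]

We check that $F_\e$ does not point outward on any face. Primes denote derivatives along $F_\e$.

(1) The face $u=0$ is invariant. On $u=u^*$ we have $g_1\le0$.

(2) On $\tilde W=0$, we have $g_3=V-2\e\tilde u\ge(c-2\e)\tilde u\ge0$.

(3) On $\alpha V+\Omega=S$, we have $g_2\le\alpha-S=-2/\alpha$. Hence $(\alpha V+\Omega)'\le-2V+2V=0$.

(4) On $V=\Psi(\Omega)$, we have $0\le V\le1/2$ and $-6\le\Omega\le S$. So $W=1+O(\e)$, $\Omega'\le-1/3$ and $g_2\ge-(S+3)$. Since $d\Psi/d\Omega\ge k_0\Psi$,
\[
(V-\Psi(\Omega))'\ge-(S+3)V+k_0V/3=0 .
\]

(5) On $V=c(\tilde u+\tilde W)$, we have $\Psi(\Omega)\le V\le3c\le\Psi(-5)$. So $\Omega\le-5$, $V\le1$ and $g_2\ge2$. Therefore
\[
(V-c\tilde u-c\tilde W)'\ge V\big[2-cr_1(1+\e/c)-2c\e/\alpha\big]\ge0 .
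\]

(6) On $\alpha V+\tilde\Omega=6\tilde u$, we have $g_2\ge\rho-6$. Since $\rho\to\infty$ as $\e\to0$,
\[
(\alpha V+\tilde\Omega-6\tilde u)'\ge V\big[\alpha(\rho-6)-2/c-6r_1(1+\e/c)\big]\ge0 .
\]

Thus the kinetic flow preserves $\cR$. The heat semigroup also preserves it, by convexity. By the Trotter product formula, $\cR$ is positively invariant for \eqref{sys}; this is Weinberger's invariance principle \cite{W}. \qed

\subsection{Proof of Lemma~\ref{le:comp}}

Since $F_\e$ is quadratic, $D_t=D_{xx}+JD$, where $J$ is the Jacobian matrix of $F_\e$ at the midpoint of the two solutions. This midpoint lies in $\cR$. In the weighted variables $(4D_u/\alpha,D_V,4D_\Omega/\alpha)$, we add in each row the diagonal entry and the absolute values of the other entries. For the second row we get
\[
g_2-\alpha V+\frac\alpha4(\eta+1)V\le\rho .
\]
For the first and third rows we get at most
\[
r_1+\frac{4r_1}\alpha+\frac{r_1\e^2}\alpha\qquad\text{and}\qquad \frac{\e V}{\alpha}+\frac8\alpha+4\e .
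\]
These two quantities are bounded independently of $\e$, so they are less than $\rho/2$ for small $\e$.

Consequently, at a point where one weighted component equals $\pm\psi$ and the others have modulus at most $\psi$, the reaction term of that component, multiplied by the same sign, is at most $\rho\psi$. For the first and third components it is at most $\rho\psi/2$. Both assertions now follow from the maximum principle for bounded solutions. \qed

\end{document}
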